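\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\st}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\fin}{\mbox{}\hfill$\Box$}

\begin{document}

\title{\sc Watermark Options and the Maximality Principle
for Any Horizon and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Peskir's maximality principle identifies the free boundary of a perpetual optimal stopping problem for a one-dimensional diffusion and its running maximum as the maximal solution to an ODE. We extend the principle to non-degenerate diffusions in any dimension, with time-dependent coefficients and a finite or infinite horizon. The ODE is replaced by a Hele-Shaw flow in which the level of the maximum acts as time, and the stopping region is the largest solution. For time-homogeneous one-factor problems with a finite horizon, we prove that this solution is classical: the free boundary is a $C^1$ surface that is $C^\infty$ in time. This determines the exercise boundary of American watermark options with finite maturity. We also construct an explicit flow of confocal quadrics, which yields the best constant in Doob's inequality for an arbitrary quadratic form of a Brownian motion.
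\\\\
{\em MSC2020 subject classification\/}: 60G40, 35R35, 76D27, 91G20.
\\\\
{\em JEL subject classification\/}: G13, C61.
\\\\
{\em Key words and phrases\/}: optimal stopping, running maximum, maximality principle, Hele-Shaw flow, finite horizon, Doob's inequality.
\end{abstract}

\section{Introduction}

American options written on an asset's historical maximum compensate their holders for not having sold at the top. Examples are the Russian option of Shepp and Shiryaev~\cite{SS93} and the lookback options studied by Pedersen~\cite{Pe00}. Rodosthenous and Zervos~\cite{RZ17} introduced watermark options, which pay
\begin{equation}
\bigl( S_\tau^p / X_\tau - K \bigr)^+ \quad \text{or} \quad
\bigl( S_\tau^p - K X_\tau \bigr)^+ , \label{payoffs}
\end{equation}
where $X$ is the asset price and $S$ is its running maximum. They priced the perpetual versions for a geometric Brownian motion, showed that the exercise boundary is a separatrix of a first-order ODE, and asked about more general volatility models.

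Their boundary obeys the maximality principle of Peskir~\cite{P98}. In its original form, the principle concerns the maximisation of $\e [S_\tau - \int_0^\tau c(X_t) \, dt]$ for a one-dimensional diffusion with diffusion coefficient $\sigma$ and scale function $L$. It states that one should stop when $X \leq H(S)$, where $H$ is the maximal solution to
\begin{equation}
c(H) \, \dot H = \frac{\sigma^2 (H)}{2} \, \frac{L'(H)}{L(s) - L(H)} \label{PODE}
\end{equation}
that stays below the diagonal. The boundary is thus determined by an equation of its own, with no reference to the value function or to a transversality condition. However, an ODE is available only for perpetual problems driven by one factor, whereas traded contracts expire and often depend on several factors. Moreover, Rodosthenous and Zervos~\cite{RZ25} have shown that the principle can fail even for a geometric Brownian motion.

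In this paper, we find the equation that replaces (\ref{PODE}) for any horizon and dimension, and we prove the maximality principle for it. The starting point is that the last fraction in (\ref{PODE}) is the derivative at $H$ of the harmonic function that equals $0$ at $H$ and $1$ at $s$. Therefore (\ref{PODE}) says that the boundary moves at a speed proportional to the gradient of a ``pressure''. This is the law of motion of a fluid in a Hele-Shaw cell, and it makes sense in any dimension. For one factor and a finite horizon, it becomes
\begin{equation}
c \bigl( H(t,s), s \bigr) H_s (t,s) = \tfrac12 \sigma^2 \bigl( H(t,s) \bigr) P_x \bigl( t, H(t,s)+, s \bigr) , \label{HS1}
\end{equation}
where $P(\cdot, \cdot, s)$ solves a linear parabolic Dirichlet problem between the curve $H(\cdot, s)$ and the level $s$.

The perpetual theory has been developed by Dubins, Shepp and Shiryaev~\cite{DSS93}, Ob{\l}\'oj~\cite{O07}, Guo and Zervos~\cite{GZ10}, Glover, Hulley and Peskir~\cite{GHP13}, Peskir~\cite{P14}, Alvarez and Matom\"aki~\cite{AM14}, Kyprianou and Ott~\cite{KO14}, and Egami and Oryu~\cite{EO16}, among others. In all of these works, the driving process is one-dimensional. With a finite horizon, the Russian option reduces by scaling to a problem with one space variable (see Peskir~\cite{P05}). Fixed strike lookback options admit no such reduction. They were studied in the Black and Scholes model by Dai and Kwok~\cite{DK05}, and by Gapeev~\cite{G06} and Kitapbayev~\cite{K14}, who characterised the exercise surface by non-linear integral equations. We are not aware of an earlier proof that such a surface is differentiable, or of a version of (\ref{PODE}) for a finite horizon or several factors.

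We use several known ideas. The passage from a Hele-Shaw flow to an obstacle problem by integration of the pressure is due to Elliott and Janovsk\'y~\cite{EJ81} and Gustafsson~\cite{Gu85}. Our truncation plays the role of the ``bad-good'' solutions of \cite{P98}, and a discretisation of the maximum appears in \cite{AM14}. Regularity in time of free boundaries with one space variable goes back to Friedman~\cite{F75} and Schaeffer~\cite{S76}. Our Lipschitz estimate is close to one of De Angelis and Lamberton~\cite{DL24}, and we use the non-degeneracy argument of Caffarelli~\cite{C77}. Ellipsoidal Hele-Shaw flows are also classical (see DiBenedetto and Friedman~\cite{DF86}).

In Section~\ref{general}, we prove the general maximality principle (Theorem~\ref{main}), under the structural assumption that the running cost increases with the maximum and the terminal bonus decreases with it. We also show how the principle should be amended in problems such as the one in \cite{RZ25}. In Section~\ref{onefactor}, we prove that the free boundary of a time-homogeneous one-factor problem with a finite horizon is the maximal classical solution to (\ref{HS1}) (Theorem~\ref{classical}). In Section~\ref{ramif}, we apply these results to watermark options (Theorem~\ref{watermark}), and we solve explicitly a problem with $d$ factors and no radial symmetry (Theorem~\ref{doob}).

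\section{The solution to the general optimal stopping problem}
\label{general}

We fix a horizon $T \in \mbox{} ]0, \infty]$ and set $Q = \mbox{} ]-\infty, T[ \mbox{} \times \R^d$. Allowing negative initial times lets us treat all times to maturity at once. Given $(t,z) \in Q$, we consider the diffusion
\[
dZ_v = \mu (v, Z_v) \, dv + \sigma (v, Z_v) \, dW_v , \quad v \geq t , \quad Z_t = z ,
\]
where $W$ is a standard $d$-dimensional Brownian motion. For a constant $r \geq 0$, we write
\[
\beta_v = e^{-r(v-t)} \quad \text{and} \quad
\LL = \partial_t + \tfrac12 \operatorname{tr} (\sigma \sigma^\top \nabla^2) + \mu \cdot \nabla - r .
\]
We are also given a function $\xi : \R^d \to \R$, such as the price of an asset or of a basket, and an interval of levels $J = \mbox{} ]\underline{s}, \infty[$, where $\underline{s} \geq -\infty$. For $s \in J$ with $s \geq \xi(z)$, the running maximum is
\[
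S_v = s \vee \max_{t \leq v' \leq v} \xi (Z_{v'}) .
\]
The state space is the union of
\[
\OO = \{ (t,z,s) \in Q \times J \mid \xi(z) < s \} \quad \text{and} \quad
\Delta = \{ (t,z,s) \in Q \times J \mid \xi(z) = s \} .
\]

Stopping at a finite time $\tau \in [t,T]$ yields the reward
\[
Y_s (\tau) = \int_t^\tau \beta_v k(v,Z_v) \, dS_v - \int_t^\tau \beta_v c(v,Z_v,S_v) \, dv + \beta_T h(Z_T,S_T) \ind_{\{ \tau = T \}} .
\]
All terms involving time $T$ are absent if $T = \infty$. Options are brought to this form in Lemma~\ref{options}. Let $\zeta_N$ be the first exit time of $(v,Z_v)$ from $Q_N = \{ (v,y) \in Q \mid v < N , \ |y| < N \}$, where we take $N > T$ if $T$ is finite. The value function is
\begin{equation}
U = \lim_{N \to \infty} U^N \in [0,\infty] , \quad \text{where} \quad
U^N (t,z,s) = \sup_{\tau \leq \zeta_N} \e \bigl[ Y_s (\tau) \bigr] \label{U}
\end{equation}
and the supremum is over stopping times. The stopping region is $\st = \{ U = 0 \}$, and we write $\W = \OO \setminus \st$.

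To describe how the reward depends on $s$, we define $\rho_s = \inf \{ v \geq t \mid \xi (Z_v) \geq s \}$ and
\begin{align}
\pi (\tau, s) = \mbox{} & \beta_{\rho_s} k (\rho_s, Z_{\rho_s}) \ind_{\{ \rho_s < \tau \}} + \int_t^{\tau \wedge \rho_s} \beta_v c_s (v,Z_v,s) \, dv \nonumber \\
& + \beta_T \, \eta (Z_T, s) \ind_{\{ \tau = T < \rho_s \}} , \label{pi}
\end{align}
where $\eta = -h_s$ in the sense of the following assumption.

\begin{ass} \label{A1} {\rm
(i) The functions $\mu$ and $\sigma$ are $C^\infty$ on $\R \times \R^d$, the matrix $\sigma$ is everywhere invertible, and $Z$ does not explode.

\noindent (ii) The function $\xi$ is continuous. If $\xi (z) \in J$, then there is a vector $\nu \neq 0$ such that $\xi (y) \geq \xi (z) + \nu \cdot (y-z) + o(|y-z|)$ as $y \to z$.

\noindent (iii) The function $k > 0$ is continuous on $\overline{Q}$. The function $c$ is Borel and $C^1$ in $s$, both $c$ and $c_s$ are locally bounded on $\overline{Q} \times J$, and $c_s \geq 0$.

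\noindent (iv) The function $h \geq 0$ is continuous on $\R^d \times J$, and $h(z,s) - h(z,s') = \int_s^{s'} \eta (z,u) \, du$ for a locally bounded Borel function $\eta \geq 0$ that vanishes wherever $h$ does.

\noindent (v) The function $(t,z,s) \mapsto \e [\pi (T,s)]$ is locally bounded on $\OO \cup \Delta$.
} \end{ass}

\begin{rem} {\rm
Condition (ii) holds for $C^1$ functions without critical points, and for convex functions if $\underline{s} \geq \inf \xi$. Condition (v) is trivial in Peskir's problem, where $k=1$ and $c_s = h = 0$, and it is automatic for the options of Section~\ref{ramif}. We do not assume that $U$ is finite.
} \fin \end{rem}

The variable $\pi (\tau, s)$ is non-negative and increasing in $\tau$. For $\xi(z) \leq s < s'$, we have the pathwise identity
\begin{equation}
Y_s (\tau) - Y_{s'} (\tau) = \int_s^{s'} \pi (\tau, u) \, du . \label{pathwise}
\end{equation}
For the term with $k$, this is the change of variables $u = S_v$. For the other two terms, it holds because $v < \rho_u$ if and only if $\max_{[t,v]} \xi (Z) < u$.

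Given a set $\D \subseteq \OO$ that is closed in $Q \times J$, we write $\D_s = \{ (t,z) \mid (t,z,s) \in \D \}$. We define the {\em pressure\/} of $\D$ by
\[
P^\D (t,z,s) = \e \bigl[ \pi (\theta_s, s) \bigr] , \quad \text{where} \quad
\theta_s = \inf \{ v \geq t \mid (v,Z_v) \in \D_s \} \wedge T .
\]
The function $P^\D (\cdot, s)$ depends only on the single section $\D_s$. It is the probabilistic solution to the linear problem
\begin{equation}
\begin{gathered}
\LL P = -c_s \ \text{ in } \{ \xi < s \} \setminus \D_s , \\
P = 0 \ \text{ on } \D_s , \qquad P = k \ \text{ on } \{ \xi = s \} , \qquad P = \eta \ \text{ at } t = T .
\end{gathered} \label{Dirichlet}
\end{equation}

To motivate the next definition, note that (\ref{pathwise}) suggests $U_s = -P^\st$, while smooth fit suggests $\LL U = c \ind_\W$. Differentiating the second identity in $s$ eliminates $U$.

\begin{defn} \label{flow} {\rm
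A set $\D \subseteq \OO$ is {\em admissible\/} if

\noindent (a) it is closed in $Q \times J$ and its sections $\D_s$ increase with $s$;

\noindent (b) $c(\cdot, s) \geq 0$ a.e.\ on $\D_s$ for every $s$;

\noindent (c) if $T < \infty$, then $h(z,s) = 0$ whenever $(T,z,s)$ is a limit of points of $\D$.

\noindent
An admissible set is a {\em flow\/} if, in the sense of distributions,
\begin{equation}
\LL P^\D = - \partial_s \bigl( c \ind_{\OO \setminus \D} \bigr) \quad \text{in } \OO . \label{HS}
\end{equation}
} \end{defn}

By (a), an admissible set stays away from the diagonal $\Delta$. Condition (b) corresponds to the ``zero-level curve'' of \cite{GHP13}. If $Z$ is a Brownian motion and $\partial \D$ is smooth, then (\ref{HS}) says that $\partial \D_s$ moves with normal velocity $|\nabla P^\D| / 2c$ as $s$ varies, which is the Hele-Shaw law.

The next three lemmas are proved in the Appendix. We set $U^N = 0$ if $(t,z) \notin Q_N$. We denote by $\theta^N_s$ the minimum of $T$ and the first entry time of $(v,Z_v)$ into
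\[
\st^N_s = (Q \setminus Q_N) \cup \{ (v,y) \in Q \mid \xi (y) \leq s , \ U^N (v,y,s) = 0 \} .
\]
Statements about the parabolic Sobolev spaces $W^{1,2}_q$ are meant for all $q \in \mbox{} ]1,\infty[$.

\begin{lem} \label{trunc}
Under Assumption~\ref{A1}, the following statements hold.

\noindent {\rm (I)} $U^N$ is continuous, and it is strictly positive at all points of $\Delta$ with $(t,z) \in Q_N$. If $T < \infty$ and $|z| < N$, then its lower limit at $(T,z,s)$ is at least $h(z,s)$.

\noindent {\rm (II)} In $Q_N \cap \{ \xi < s \}$, the function $U^N (\cdot, s)$ is locally $W^{1,2}_q$ and satisfies $\LL U^N = c \ind_{\{ U^N > 0 \}} \leq c$ a.e.

\noindent {\rm (III)} $U^N (t,z,s) - U^N (t,z,s') = \int_s^{s'} \e [ \pi (\theta^N_u, u) ] \, du$ for $s < s'$.
\end{lem}

\begin{lem} \label{verif}
Let Assumption~\ref{A1} hold and let $\D$ be a flow. Fix $s \in J$, $N$ and $M > s \vee \max_{|y| \leq N} \xi (y)$. Then, for a.e.\ $(t,z) \in Q_N \cap \{ \xi < s \}$,
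\begin{equation}
U^N (t,z,s) \leq \int_s^M P^\D (t,z,u) \, du + R_M (t,z) , \label{key}
\end{equation}
where
\[
R_M (t,z) = \sup_{\tau \leq \zeta_N} \e \biggl[ - \int_t^\tau \beta_v \bigl( c \ind_{\OO \setminus \D} \bigr) (v,Z_v,M) \, dv + \beta_T h(Z_T,M) \ind_{\{ \tau = T \}} \biggr] .
\]
\end{lem}

\begin{lem} \label{reg}
Let Assumption~\ref{A1} hold and let $U$ be finite. Then $U$ is continuous in $\OO$ and locally Lipschitz in $s$. The functions $U(\cdot, s)$ are locally bounded in $W^{1,2}_q$, locally uniformly in $s$, and $\LL U = c \ind_\W$.

Furthermore, let $B = [t,t+\varepsilon] \times \{ |y-z| \leq \varepsilon \} \subseteq Q \cap \{ \xi < s \}$. There is $\kappa > 0$, depending only on $\varepsilon$ and on a bound for $\mu$ and $\sigma$ in $B$, such that
\begin{equation}
\sup_B U(\cdot, s) \leq \kappa \inf_B c(\cdot, s) \quad \Rightarrow \quad U(t,z,s) = 0 . \label{nondeg}
\end{equation}
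\end{lem}

Let $\st^0 \subseteq \OO$ be the stopping region of the {\em frozen\/} problem, which is (\ref{U}) with the additional constraint $\tau \leq \rho_s$. The maximum never moves in this problem, so $s$ is only a parameter. We will also refer to the condition
\begin{equation}
\lim_{s \to \infty} c(t,z,s) \geq 0 \quad \text{and} \quad \lim_{s \to \infty} h(z,s) = 0 \quad \text{for all } (t,z) \in Q . \label{tail}
\end{equation}
Our main result is the following.

\begin{thm} \label{main}
Let Assumption~\ref{A1} hold.

\noindent {\rm (I)} The stopping region $\st$ is a flow, $\st \subseteq \st^0$, and
\begin{equation}
U(t,z,s) = U(t,z,s') + \int_s^{s'} P^\st (t,z,u) \, du \quad \text{for } s < s' . \label{envelope}
\end{equation}

\noindent {\rm (II)} Every flow $\D \subseteq \st^0$ is contained in $\st$ up to a Lebesgue null set.

\noindent {\rm (III)} If (\ref{tail}) holds, then every flow $\D$ is contained in $\st$ up to a Lebesgue null set. Moreover,
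\begin{equation}
U(t,z,s) = \int_s^\infty P^\st (t,z,u) \, du \label{value}
\end{equation}
everywhere, and $U(t,z,s) \leq \int_s^\infty P^\D (t,z,u) \, du$ a.e.

\noindent {\rm (IV)} Suppose that (\ref{tail}) holds with a strict inequality and that $c$ is continuous. Then $U$ is finite everywhere if and only if there is a flow whose sections have interiors that cover $Q$.
\end{thm}
{\bf Proof.}
(I) The sequence $(U^N)$ is increasing, so $\st = \bigcap_N \{ U^N = 0 \}$. By Lemma~\ref{trunc}, this set is contained in $\OO$ and is admissible. The inclusion $\st \subseteq \st^0$ is clear.

We claim that $\pi (\theta^N_s, s) \uparrow \pi (\theta_s, s)$, where $\theta_s$ corresponds to $\D = \st$. The sets $\st^N_s$ are closed in $Q$ and decrease to $\st_s$. Since $Z$ is continuous, $\theta^N_s \uparrow \theta_s$. This gives the convergence of the first two terms in (\ref{pi}). For the third, consider a path such that $\theta_s = T < \rho_s$ and $\eta (Z_T,s) > 0$. Then $h(Z_T,s) > 0$. By Lemma~\ref{trunc}.(I), there are $N_0$ and $\varepsilon > 0$ such that the path avoids $\st^{N_0}_s$ during $[T-\varepsilon, T[$. Hence $\theta^N_s = T$ for all large $N$, and the claim follows.

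Monotone convergence in Lemma~\ref{trunc}.(III) now gives (\ref{envelope}). By parts (II) and (III) of that lemma, the function $P^N = \e [\pi (\theta^N_s, s)]$ satisfies
\[
\LL P^N = - \partial_s \bigl( c \ind_{\{ U^N > 0 \}} \bigr) \quad \text{in } \OO \cap (Q_N \times J) .
\]
Here, $P^N$ increases to the locally bounded function $P^\st$, and $\ind_{\{ U^N > 0 \}}$ increases to $\ind_\W$. Passing to the limit, we obtain (\ref{HS}).

(II) Fix $s$, $N$ and $M$ as in Lemma~\ref{verif}, and write $f = U^N (\cdot, M)$. Since $\zeta_N < \rho_M$, this function is bounded by the value of the frozen problem. It therefore vanishes on $\D_M \subseteq \st^0_M$. By Lemma~\ref{trunc}.(II), $c(\cdot, M) \geq 0$ a.e.\ on $Q_N \cap \{ f = 0 \}$. It follows that
\[
\bigl( c \ind_{\OO \setminus \D} \bigr) (\cdot, M) \geq c(\cdot, M) \ind_{\{ f > 0 \}} = \LL f \quad \text{a.e.\ in } Q_N .
\]
It\^o's formula, Fatou's lemma and Lemma~\ref{trunc}.(I) then imply that $R_M \leq f$. Also, $P^\D (\cdot, u) = 0$ on $\D_s$ for all $u \geq s$. Both terms on the right-hand side of (\ref{key}) thus vanish on $\D_s \cap Q_N$. Hence $U^N (\cdot, s) = 0$ a.e.\ on $\D_s$, for all $N$ and $s$.

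(III) For $(t,z) \in Q_N$ and large $M$, both $R_M (t,z)$ and $U^N (t,z,M)$ are bounded by
\[
\e \biggl[ \int_t^{\zeta_N} c^- (v,Z_v,M) \, dv + h(Z_T,M) \ind_{\{ \zeta_N = T \}} \biggr] .
\]
By (\ref{tail}), this quantity decreases to $0$ as $M \to \infty$. Letting first $s' \to \infty$ and then $N \to \infty$ in Lemma~\ref{trunc}.(III), we obtain (\ref{value}). The same limits in (\ref{key}) give $U \leq \int_s^\infty P^\D \, du$ a.e., and the right-hand side vanishes on $\D$.

(IV) Suppose that such a flow $\D$ exists and fix $(t,z) \in Q$. For all large $u$, the point $(t,z,u)$ is interior to $\D$. By (III) and the closedness of $\st$, it belongs to $\st$. The integrand in (\ref{value}) is then locally bounded and eventually zero, so $U$ is finite.

Conversely, let $U$ be finite. By (\ref{value}), Lemma~\ref{reg} and Dini's theorem, $U(\cdot, s) \to 0$ locally uniformly as $s \to \infty$. On each compact set, $c(\cdot, s)$ eventually exceeds a positive constant. Hence (\ref{nondeg}) shows that the flow $\st$ has the required property.
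\fin

\begin{rem} {\rm
The counterexample in \cite{RZ25} has the reward $(1-e^{-s})/x - 1$ for a geometric Brownian motion with $\sigma^2 < r + \mu$. Its running cost is $c = (r+\mu-\sigma^2) (1-e^{-s})/x - r$. Assumption~\ref{A1} holds, but (\ref{tail}) fails for large $x$. That example shows that (\ref{tail}) cannot be dropped from (III). Part (II) shows that the principle is restored once solutions are required to stay inside $\st^0$, rather than below the zero-level curve of $c$.
} \fin \end{rem}

\section{The free boundary of one-factor problems with a finite horizon}
\label{onefactor}

We now take $d=1$, $\xi (x) = x$, $J = \R$ and $T < \infty$, and we write $X$ and $x$ in place of $Z$ and $z$.

\begin{ass} \label{A2} {\rm
Assumption~\ref{A1} and (\ref{tail}) hold, the data do not depend on $t$, and $c$ is $C^\infty$. Furthermore:

\noindent (i) $U$ is finite and decreasing in $t$, and $U(t,s,s) > h(s,s)$ for all $t$ and $s$.

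\noindent (ii) For each $s$, there is $\gamma (s) \in [-\infty, s]$ such that $c(x,s) > 0 = h(x,s)$ for $x < \gamma (s)$, and $U(t,x,s) > 0$ for $x > \gamma (s)$.

\noindent (iii) If $\gamma (s) > -\infty$, then $\eta (x, \cdot)$ is continuous at $s$ for a.e.\ $x$.
} \end{ass}

In the finite-horizon version of Peskir's problem, with a smooth cost $c(x) > 0$, conditions (i)--(iii) hold with $\gamma (s) = s$ as soon as $U$ is finite. We verify them for options in Section~\ref{ramif}.

We call a continuous function $F : \mbox{} ]-\infty, T[ \mbox{} \times \R \to [-\infty, \infty[$ admissible if the set $\{ x \leq F(t,s) \}$ is admissible, and we write $P^F$ for the pressure of this set. Such a function is a {\em classical solution\/} to (\ref{HS1}) if, on the open set where it is finite, it is $C^1$ and satisfies (\ref{HS1}) with $P = P^F$. The next two lemmas are proved in the Appendix.

\begin{lem} \label{flat}
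Let Assumption~\ref{A2} hold. Let $F$ be admissible and locally Lipschitz where it is finite. Then $P^F (\cdot, s)$ is a smooth solution to $\LL P = -c_s$ in $\{ F < x < s \}$ that vanishes continuously on the graph of $F(\cdot, s)$. Both $P^F$ and $P^F_x$ are H\"older continuous in $(t,x)$ up to this graph, locally uniformly in $s$.
\end{lem}

\begin{lem} \label{lip}
Under Assumption~\ref{A2}, the following statements hold.

\noindent {\rm (I)} $\st = \{ x \leq H(t,s) \}$ for an admissible function $H$ that is increasing in both variables. Also, $H(t,s) < \gamma (s)$ if $H(t,s)$ is finite, and $H(T-,s) = \gamma (s)$.

\noindent {\rm (II)} $H$ is locally Lipschitz where it is finite. Near each point of its graph, $0 \leq -U_t \leq C (x-H)$ in $\W$, for some constant $C$.

\noindent {\rm (III)} $P^H (t,x,\cdot)$ is continuous at $s$ if $-\infty < H(t,s) < x < s$.
\end{lem}

\begin{thm} \label{classical}
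Under Assumption~\ref{A2}, the free boundary $H$ is a classical solution to (\ref{HS1}), and every classical solution $F$ satisfies $F \leq H$. Where $H$ is finite, $H_t > 0$, $H_s > 0$, and both $H$ and $H_s$ are $C^\infty$ in $t$.
\end{thm}
{\bf Proof.}
We work near a point of the graph of $H$, where $c>0$ by Lemma~\ref{lip}.(I). Write $P = P^H$ and $w = -U_t$, so that $\LL w = 0$ in $\W$. In the coordinates $(t,y)$, where $y = x - H(t,s)$, the operator $\LL$ becomes
\begin{equation}
\partial_t + \tfrac12 \sigma^2 (y+H) \, \partial_{yy} + \bigl[ \mu (y+H) - H_t \bigr] \partial_y - r . \label{flatL}
\end{equation}
Its coefficients are bounded and its leading coefficient is continuous. By Lemma~\ref{lip}.(II), $w$ is bounded and vanishes continuously at $y=0$. The boundary $W^{1,2}_q$ estimates therefore show that $w$ and $w_y$ are H\"older continuous in $(t,y)$ up to $y=0$, uniformly in $s$. By Lemma~\ref{flat}, so are $P$ and $P_y$.

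At points with $y>0$, both $w$ and $P$ are continuous in $s$. For $w$, this follows from the continuity of $U$ and interior estimates. For $P$, it follows from Lemma~\ref{lip}.(III). By the Arzel\`a--Ascoli theorem, $w$, $w_y$, $P$ and $P_y$ are jointly continuous in $(t,y,s)$ up to $y=0$. In view of (\ref{envelope}), the function $U_x$ is $C^1$ in $\W$ near the graph, and its derivatives
\[
U_{xt} = -w_x , \qquad U_{xs} = -P_x , \qquad U_{xx} = 2 \sigma^{-2} (c + rU - \mu U_x + w)
\]
extend continuously to the graph. On the graph, $U = U_x = w = 0$, so $U_{xx} = 2c/\sigma^2 > 0$.

For small $\varepsilon > 0$, the level set $\{ U_x = \varepsilon \}$ is thus locally the graph of a $C^1$ function $H^\varepsilon$ with gradient $(w_x, P_x) / U_{xx}$. As $\varepsilon \downarrow 0$, these functions converge uniformly to $H$, and their gradients converge uniformly. Hence $H$ is $C^1$ and
\begin{equation}
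H_t = \frac{\sigma^2 (H)}{2c(H,s)} \, w_x (t,H+,s) , \qquad
H_s = \frac{\sigma^2 (H)}{2c(H,s)} \, P_x (t,H+,s) . \label{grad}
\end{equation}
The second identity is (\ref{HS1}). Both $w$ and $P$ are strictly positive supersolutions in $\W$ (for $w$, see the proof of Lemma~\ref{lip}). Hopf's lemma then gives $H_t > 0$ and $H_s > 0$.

Next, fix $s$. By (\ref{grad}), $H_t$ is H\"older continuous in $t$. Suppose that it is of class $C^{\lambda/2}$ for a non-integer $\lambda > 0$. The boundary Schauder estimates for (\ref{flatL}) show that $w$ and $P$ are of class $C^{1+\lambda/2, \, 2+\lambda}$ up to $y=0$. By (\ref{grad}), $H_t$ and $H_s$ are then of class $C^{(1+\lambda)/2}$ in $t$. Induction shows that they are $C^\infty$ in $t$.

Finally, let $F$ be any classical solution. By Lemma~\ref{flat},
\[
\LL P^F + \partial_s \bigl( c \ind_{\{ x > F \}} \bigr)
= \Bigl[ \tfrac12 \sigma^2 (F) P^F_x (t,F+,s) - c(F,s) F_s \Bigr] \delta_0 (x-F) = 0 ,
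\]
where $\delta_0$ is the Dirac mass. Thus $\{ x \leq F \}$ is a flow. By Theorem~\ref{main}.(III), the open set $\{ H < x < F \}$ is null, and so it is empty.
\fin

\begin{rem} {\rm
We make no claim about derivatives of $H$ of higher order in $s$. When $d \geq 2$ or the data depend on time, Theorem~\ref{main} establishes the equation only in the weak form (\ref{HS}).
} \fin \end{rem}

\section{Ramifications for watermark options and for Doob's inequality}
\label{ramif}

We return to the setting of Section~\ref{general} and consider the American option with price
\[
V(t,z,s) = \sup_{t \leq \tau \leq T} \e \bigl[ \beta_\tau G^+ (\tau, Z_\tau, S_\tau) \ind_{\{ \tau < \infty \}} \bigr] .
\]

\begin{lem} \label{options}
Let Assumption~\ref{A1}.(i)--(ii) hold. Let $G$ be smooth, with $G_s > 0$ and $\LL G_s \leq 0$, and suppose that
\begin{equation}
\lim_{N \to \infty} \e \bigl[ \beta_{\zeta_N} G^- (\zeta_N, Z_{\zeta_N}, S_{\zeta_N}) \ind_{\{ \zeta_N < T \}} \bigr] = 0 . \label{loc}
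\end{equation}
Then the data $k(t,z) = G_s (t,z,\xi(z))$, $c = -\LL G$ and $h = G^- (T, \cdot)$ satisfy Assumption~\ref{A1}, and $V = G + U$.
\end{lem}

The proof is in the Appendix. We now let $X$ be a geometric Brownian motion with drift rate $\mu$ and volatility $\sigma \neq 0$. The results of Section~\ref{onefactor} apply to $(\ln X, \ln S)$, and (\ref{HS1}) keeps its form when we return to the variables $(x,s)$.

\begin{thm} \label{watermark}
Let $G = s^p/x - K$, where $p, r, K > 0$ and $\sigma^2 < r + \mu$, and let $T < \infty$. It is optimal to exercise the watermark option at the first time $v$ such that $X_v \leq H(v,S_v)$, or at $T$ if there is no such time. The function $H$ is strictly positive and $C^1$, it is $C^\infty$ in $t$, and it is the maximal classical solution to
\begin{equation}
H_s = \frac{\sigma^2 H^3 \, P_x (t,H+,s)}{2 \bigl[ (r+\mu-\sigma^2) s^p - rKH \bigr]} . \label{HSW}
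\end{equation}
Here, $P$ solves (\ref{Dirichlet}) with
\[
c_s = (r+\mu-\sigma^2) \frac{ps^{p-1}}{x} , \qquad k = ps^{p-2} , \qquad
\eta = \frac{ps^{p-1}}{x} \ind_{\{ Kx > s^p \}} .
\]
The option's price is $V = s^p/x - K + \int_s^\infty P(t,x,u) \, du$. Furthermore,
\[
H(T-,s) = [\Gamma s^p] \wedge s , \quad \text{where} \quad \Gamma = \frac{r+\mu-\sigma^2}{rK} \wedge \frac1K .
\]
\end{thm}
{\bf Proof.}
Since $G^- \leq K$, Lemma~\ref{options} applies, with $c = (r+\mu-\sigma^2) s^p/x - rK$. Condition (\ref{tail}) is clear. The supremum of the payoff over $[t,T]$ is integrable. Hence $V$ is finite and the first entry time into $\{ V = G^+ \}$ is optimal (see \cite[Section~2]{PS06}). Also, $V$ is decreasing in $t$, and $V>0$ for $t<T$. Before maturity, we therefore have $\{ V = G^+ \} = \st$. In particular, $V > G^+$ on the diagonal, which gives Assumption~\ref{A2}.(i).

Part (ii) of that assumption holds with $\gamma (s) = [\Gamma s^p] \wedge s$, because $U>0$ wherever $c<0$ or $G \leq 0$. Part (iii) is clear. It remains to show that $H>0$. For fixed $s$ and $t$ in a bounded set,
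\[
U(t,x,s) \leq \e \int_t^T p S_v^{p-2} \, dS_v + rK(T-t) + K
\]
is bounded in $x \leq s$, while $c \to \infty$ as $x \downarrow 0$. Since $\ln X$ has constant coefficients, (\ref{nondeg}) shows that $U(t,x,s) = 0$ for all small $x$. The claims now follow from Theorem~\ref{classical}, Lemma~\ref{lip} and (\ref{value}).
\fin

\begin{rem} {\rm
If $\sigma^2 \geq r+\mu$, then $c<0$ and early exercise is never optimal, so all parameter values are covered. To compare with \cite{RZ17}, let $m<0<n$ be such that $\LL x^m = \LL x^n = 0$. For $T = \infty$ and a boundary that does not depend on $t$, the pressure is
\[
P = \frac{ps^{p-1}}{x} - \frac{ps^{p-1}}{H} \, \frac{(x/s)^m - (x/s)^n}{(H/s)^m - (H/s)^n} ,
\]
and (\ref{HSW}) becomes the ODE studied there. As $t \to -\infty$, the price $V$ increases to the perpetual price. If $p \neq 1$ and $p < n+1$, then $H(t, \cdot)$ therefore decreases to the separatrix of \cite{RZ17}.
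} \fin \end{rem}

\begin{rem} {\rm
Let $X = \xi (Z) = \exp (Z^1)$ have a constant drift rate $\mu$ in any local or stochastic volatility model satisfying Assumption~\ref{A1}.(i), and let $r>0$. For $G = s^p - K$ and $G = s^p - Kx$, the cost $c$ does not involve the volatility, $c_s = rps^{p-1} > 0$, and (\ref{tail}) holds. Condition (\ref{loc}) always holds for the first payoff. It holds for the second if $T<\infty$ and $e^{-\mu v} X_v$ is a martingale. All of Theorem~\ref{main} then applies. If the volatility is a function of $X$ alone, $T < \infty$ and $V$ is finite, then Assumption~\ref{A2} is verified as in the last proof, and Theorem~\ref{classical} applies too. This covers the second payoff in (\ref{payoffs}) and the fixed strike lookback option of \cite{G06, K14}.
} \fin \end{rem}

\begin{rem} {\rm
For the first payoff in (\ref{payoffs}), the inequality $\LL G_s \leq 0$ fails where the squared volatility exceeds $r+\mu$, as it does in models of bubbles. This can be remedied as follows. In the setting of the previous remark, let $g = 1/x$ and
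\[
\hat g (t,z) = \sup_{\tau \leq T} \e \bigl[ \beta_\tau X_\tau^{-1} \ind_{\{ \tau < \infty \}} \bigr] ,
\]
and suppose that $\hat g$ is finite and continuous on $\overline{Q}$. Since $S$ increases, $V \geq \hat G := s^p \hat g - K \geq G$. Replacing $G$ by $\hat G$ therefore leaves $V$ unchanged. The proof of Lemma~\ref{trunc}.(II), applied to $\hat g - g$, shows that $\hat g$ is locally $W^{1,2}_q$ and $\LL \hat g = \ind_{\{ \hat g = g \}} \LL g \leq 0$. This is all the smoothness that the proof of Lemma~\ref{options} needs for $\hat G$. The new cost equals $-rK < 0$ on the open set $\{ \hat g > g \}$, so the stopping region is unchanged. Theorem~\ref{main}.(I)--(II) thus characterises the exercise region for any maturity, whether or not the discounted price is a true martingale.
} \fin \end{rem}

We close with an explicit flow in $d$ dimensions. Let $Z$ be a standard Brownian motion, let $T = \infty$, $r=0$, $k=1$ and $J = \mbox{} ]0,\infty[$, let $c>0$ be a constant, and let
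\[
\xi (z) = \sum_{i=1}^d \lambda_i z_i^2 , \quad \text{where } \lambda_1 \geq \dots \geq \lambda_d \text{ and } \lambda_1 > 0 .
\]
The value function does not depend on $t$. We take $t=0$ and write $U_c (z,s) = \sup_\tau \e [S_\tau - s - c\tau]$. For $0 \leq a < 1/\lambda_1$, we define
\[
\xi_a (z) = \sum_{i=1}^d \frac{\lambda_i z_i^2}{1 - a\lambda_i} , \qquad
\omega (a) = \prod_{i=1}^d (1 - a\lambda_i)^{-1/2} , \qquad
I(a) = \int_0^a \omega (b) \, db .
\]
For $a>0$, we also define
\[
\Phi (a) = \frac{2 \omega (a)}{I(a)} \quad \text{and} \quad
\Psi^a (z,s) = \frac{1}{I(a)} \int_0^a \bigl( \xi_b (z) - s \bigr)^+ \omega (b) \, db .
\]

\begin{thm} \label{doob}
The function $\Phi$ attains its minimum $c_*$ on $]0, 1/\lambda_1[$. If $c < c_*$, then $U_c \equiv \infty$. If $c \geq c_*$ and $a$ is the smallest solution to $\Phi (a) = c$, then $U_c = \Psi^a$ and $\st = \{ \xi_a (z) \leq s \}$. In particular, if $W_0 = 0$, then
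\begin{equation}
\e \biggl[ \max_{0 \leq v \leq \tau} \sum_{i=1}^d \lambda_i (W_v^i)^2 \biggr] \leq c_* \, \e [\tau] \label{Doob}
\end{equation}
for all finite stopping times $\tau$, and $c_*$ is the best possible constant.
\end{thm}
{\bf Proof.}
Let $\ell (a) = \sum_i \lambda_i / (1 - a\lambda_i)$. Then $\ell' > 0$, $\ell (a) \to \infty$ as $a \uparrow 1/\lambda_1$, and
\begin{equation}
\LL \xi_a = \ell (a) , \qquad |\nabla \xi_a|^2 = 4 \partial_a \xi_a , \qquad
2\omega' = \ell \omega , \qquad 2\Phi' = \Phi (\ell - \Phi) . \label{ids}
\end{equation}
Since $\Phi (0+) = \infty$ and $\ell$ is unbounded above, the last identity shows that $\Phi$ has a critical point. At any such point, $\Phi'' = \Phi \ell' / 2 > 0$. Hence there is exactly one, say $a_*$, and it is the minimiser.

\underline{\em An explicit flow.}
On the set $A_a = \{ \xi (z) \leq s \leq \xi_a (z) , \ s > 0 \}$, we have $\partial_b \xi_b > 0$. The equation $\xi_\alpha (z) = s$ thus defines a smooth function $\alpha (z,s) \in [0,a]$ on this set, and $\nabla \alpha = - \nabla \xi_b / \partial_b \xi_b$ at $b = \alpha$. The gradient
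\[
\nabla \Psi^a = \frac{1}{I(a)} \int_\alpha^a \omega (b) \nabla \xi_b \, db
\]
vanishes on $\{ \xi_a = s \}$. Using (\ref{ids}), we calculate that, on $A_a$,
\begin{equation}
\LL \Psi^a = \frac{1}{I(a)} \biggl[ \int_\alpha^a \omega \ell \, db + 2 \omega (\alpha) \biggr] = \Phi (a)
\quad \text{and} \quad
- \Psi^a_s = 1 - \frac{I(\alpha)}{I(a)} . \label{Psi}
\end{equation}
It follows that $\LL \Psi^a = \Phi (a) \ind_{\{ \xi_a > s \}}$ in $\OO$ in the sense of distributions. It also follows that $-\Psi^a_s$ is bounded and harmonic in $\{ \xi < s < \xi_a \}$, with boundary values $1$ on $\{ \xi = s \}$ and $0$ on $\{ \xi_a = s \}$. Since $\rho_s < \infty$ a.s., this function is the pressure of $\D = \{ \xi_a (z) \leq s \}$. Therefore $\D$ is a flow for $c = \Phi (a)$. Theorem~\ref{main}.(III) gives $U_{\Phi (a)} \leq \Psi^a$ a.e., and hence everywhere, because $U$ is lower semicontinuous.

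\underline{\em The case $c \geq c_*$.}
Let $a < a_*$, $c = \Phi (a)$ and $(z,s) \in A_a$. Define $\tau = \inf \{ v \mid \xi_a (Z_v) \leq S_v \}$ and $\tau_N = \tau \wedge \zeta_N$. Since $A_a \subseteq A_{a_*}$, It\^o's formula and (\ref{Psi}) give
\begin{equation}
\Psi^b (z,s) = \e \bigl[ \Psi^b (Z_{\tau_N}, S_{\tau_N}) + S_{\tau_N} - s - \Phi (b) \tau_N \bigr] \quad \text{for } b \in \{ a, a_* \} . \label{ItoPsi}
\end{equation}
We have $\Psi^{a_*} \geq \Psi^a$ because $\xi_b$ increases with $b$. Subtracting the two identities, we obtain $(c - c_*) \e [\tau_N] \leq \Psi^{a_*} (z,s)$. Thus $\tau$ is integrable, and so is $\max_{v \leq \tau} |Z_v|^2$. By dominated convergence, $\e [\Psi^a (Z_{\tau_N}, S_{\tau_N})] \to 0$, and (\ref{ItoPsi}) yields $\Psi^a \leq U_c$. Outside $A_a$, this inequality is trivial. Hence $U_c = \Psi^a$. Letting $a \uparrow a_*$ in $\Psi^a \leq U_{c_*} \leq \Psi^{a_*}$, we obtain the result for $c = c_*$.

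\underline{\em The case $c < c_*$.}
Suppose first that $\xi_{a_*} (z) > s$. At $a = a_*$,
\[
\partial_a \Psi^a = \frac{\omega (a)}{I(a)} \bigl[ \xi_a (z) - s - \Psi^a \bigr] > 0 , \quad \text{while} \quad \Phi' (a) = 0 .
\]
The function $c \mapsto U_c (z,s)$ therefore has right derivative $-\infty$ at $c_*$. It is convex, being a supremum of affine functions, so it is infinite for all $c < c_*$. This applies to every point of the diagonal. From any other point, the diagonal is reached before time $1$ with positive probability. The dynamic programming inequality for $U^N$ at $\rho_s \wedge 1 \wedge \zeta_N$ and Fatou's lemma then give $U_c \equiv \infty$.

Finally, $U_{c_*} (0,s) = 0$ for all $s>0$. Letting $s \downarrow 0$ and using monotone convergence, we obtain (\ref{Doob}). If (\ref{Doob}) held with a constant $c \in \mbox{} ]0, c_*[$, then $U_c (0,s)$ would be zero, which is false.
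\fin

\begin{rem} {\rm
If the $\lambda_i$ are the eigenvalues of a covariance matrix $\Sigma$, then $c_* / \operatorname{tr} \Sigma$ is the best constant in Doob's $L^2$ inequality for a Brownian motion with covariance $\Sigma$ stopped at integrable times. For the identity matrix, it equals $(d/2)^{2/(d-2)}$, understood as $e$ if $d=2$. This is Doob's constant $4$ if $d=1$, and the constant found by Pedersen~\cite{Pe00b} for Bessel processes in general. Indefinite forms are covered as well. For example, the best constant in $\e [\max_{v \leq \tau} W^1_v W^2_v] \leq c_* \e [\tau]$ is $1 / \max_{0 < \phi < \pi/2} \phi \cos \phi \approx 1.782$.
} \fin \end{rem}

\section*{Appendix: Proofs of the lemmas}

We use standard linear parabolic theory, as presented in Lieberman~\cite{L96}. In particular, if a function $f$ and the distribution $\LL f$ are locally bounded, then $f$ has a continuous version that is locally $W^{1,2}_q$, with norms controlled by these bounds. This version has a H\"older continuous spatial gradient, and $\LL f = 0$ a.e.\ on $\{ f = 0 \}$. From Krylov~\cite[Chapter~2]{K80}, we use It\^o's formula for such functions, and the estimate of $\e \int_t^{\zeta_N} |f(v,Z_v)| \, dv$ by the $L^{d+1} (Q_N)$ norm of $f$.
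\bigskip

\noindent {\bf Proof of Lemma~\ref{trunc}.}
\underline{\em Proof of (I).}
We rescale $[t, T \wedge N]$ to $[0,1]$, so that all initial conditions share one family of stopping times. If the initial conditions converge, then the processes $(Z,S)$ converge uniformly in probability. The times $\zeta_N$ and the indicators of $\{ \zeta_N = T \}$ also converge in probability. Indeed, $Z$ leaves a closed ball immediately after reaching its boundary, and $\p (|Z_T| = N) = 0$. The integrals of $c$ converge, as we see by mollifying $c$ in $(t,z)$ and using Krylov's estimate. The bounded processes $Y_s (\cdot \wedge \zeta_N)$ therefore converge uniformly in probability, and $U^N$ is continuous.

The reward process is continuous except for a non-negative jump at $T$. By the general theory of optimal stopping (see \cite[Section~2]{PS06}), the process $Y_s (v) + \beta_v U^N (v,Z_v,S_v) \ind_{\{ v < T \}}$ is a supermartingale up to $\zeta_N$, and it is a martingale up to the optimal time
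\[
\tau_s = \inf \{ v \geq t \mid (v,Z_v) \in \st^N_{S_v} \} \wedge T .
\]
The choice $\tau = \zeta_N$ gives the lower limit at $T$.

Now let $\xi (z) = s$ and $\tau = (t+\varepsilon) \wedge \zeta_N$. As $\varepsilon \downarrow 0$, the law of $(Z_\tau - z)/\sqrt{\varepsilon}$ converges to a centred non-degenerate Gaussian law. By Assumption~\ref{A1}.(ii), $\e [S_\tau - s]$ is at least of order $\sqrt{\varepsilon}$, while the running cost is $O(\varepsilon)$. Hence $U^N (t,z,s) > 0$. Combined with Blumenthal's law, the same convergence shows that
\begin{equation}
\text{if } \xi (z) \in J , \text{ then } \inf \{ v > t \mid \xi (Z_v) > \xi (z) \} = t \text{ a.s.} \label{immediate}
\end{equation}

\underline{\em Proof of (II).}
Write $f = U^N (\cdot, s)$. The supermartingale and martingale properties imply that $\LL f \leq c$ in the sense of distributions, with equality in the open set $\{ f > 0 \}$. In particular, $f$ is locally $W^{1,2}_q$ in that set. Let $\phi_j$ be smooth convex functions that vanish near $0$ and satisfy $0 \leq \phi_j' \uparrow 1$ on $]0,\infty[$. Then
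\[
(\LL + r) \phi_j (f) \geq \phi_j' (f) (c + rf) .
\]
Letting $j \to \infty$, we obtain $c \ind_{\{ f>0 \}} \leq \LL f \leq c$. Thus $\LL f$ is locally bounded, $f$ is locally $W^{1,2}_q$, and $\LL f = 0$ a.e.\ on $\{ f = 0 \}$.

\underline{\em Proof of (III).}
By (\ref{pathwise}), $U^N$ is decreasing in $s$. Hence $\theta^N_s$ is decreasing in $s$, and $\tau_s \leq \theta^N_s$. The maximum started from $s'$ is constant up to $\rho_{s'}$, so $\pi (\tau_{s'}, u) = \pi (\theta^N_{s'}, u)$ for $u \leq s'$. Applying (\ref{pathwise}) with each of the optimal times $\tau_{s'}$ and $\tau_s$, we obtain
\[
\e \int_s^{s'} \pi (\theta^N_{s'}, u) \, du \leq U^N (t,z,s) - U^N (t,z,s') \leq \e \int_s^{s'} \pi (\theta^N_s, u) \, du .
\]
We sum these inequalities over partitions of $[s,s']$ whose mesh tends to $0$. By bounded convergence, it suffices to check that, on each path, $\pi (\theta^N_{u'}, u) \to \pi (\theta^N_u, u)$ as $u' \to u$, for all but countably many $u$. This can fail only at a jump of one of the monotone functions $u \mapsto \theta^N_u$ and $u \mapsto \ind_{\{ \theta^N_u = T \}}$, or where $\rho_u = \theta^N_u$. The last equality holds for at most one $u$, because $\rho_u$ is strictly increasing where it is finite.
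\fin
\bigskip

\noindent {\bf Proof of Lemma~\ref{verif}.}
Write $P = P^\D$ and $c^\D = c \ind_{\OO \setminus \D}$. By Definition~\ref{flow}.(a), $c^\D$ is right-continuous in $s$. We can therefore integrate (\ref{HS}) between any two levels $a<b$. This shows that $\int_a^b P(\cdot, u) \, du$ has a continuous version $f_{a,b} \geq 0$ in $Q \cap \{ \xi < a \}$, which is locally $W^{1,2}_q$ and satisfies
\begin{equation}
\LL f_{a,b} = c^\D (\cdot, a) - c^\D (\cdot, b) \leq c(\cdot, a) - c^\D (\cdot, b) \quad \text{a.e.} \label{fab}
\end{equation}
Lower bounds for the integral on an open set pass to $f_{a,b}$ by continuity.

\underline{\em Behaviour at the diagonal.}
We claim that
\begin{equation}
\liminf P \geq k(v,y) \quad \text{at every point } (v,y,u) \in \Delta . \label{atdiag}
\end{equation}
Since $\D$ is closed, a small neighbourhood $O$ of $(v,y)$ is disjoint from $\D_{u'}$ for all $u'$ near $u$. Fix $\varepsilon > 0$. By (\ref{immediate}), there is $\delta > 0$ such that, with probability greater than $1-\varepsilon$, the process started from $(v,y)$ enters $\{ \xi > u + \delta \}$ before leaving $O$. This event is open in path space, so the same bound holds for nearby starting points. Near $(v,y,u)$, we thus have $P \geq (1-\varepsilon) e^{-r \operatorname{diam} O} \inf_O k$, and (\ref{atdiag}) follows.

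\underline{\em Behaviour at maturity.}
If $T<\infty$ and $\xi (y) < a < M$, then
\begin{equation}
\liminf f_{a,M} \geq h(y,a) - h(y,M) \quad \text{at } (T,y) . \label{atT}
\end{equation}
This is trivial if $h(y,a) = 0$. Otherwise, take any $b \in \mbox{} ]a,M]$ with $h(y,b) > 0$. By Definition~\ref{flow}.(c), some neighbourhood of $(T,y)$ is disjoint from $\D_b \cup \{ \xi \geq a \}$. On paths that stay in it up to $T$, the last term in (\ref{pi}) integrates over $[a,b]$ to $\beta_T [h(Z_T,a) - h(Z_T,b)]$. The lower limit is therefore at least $h(y,a) - h(y,b)$, and we take the supremum over $b$.

\underline{\em Discretisation of the maximum.}
Fix $(t,z) \in Q_N \cap \{ \xi < s \}$ and $\tau \leq \zeta_N$. For small $\delta > 0$, let $s_i = s + i\delta$. Define $\hat S_v = s_{i+1}$, where $i \geq 0$ is the least index such that $v < \rho_{s_i}$. Then
\[
S_v + \delta \leq \hat S_v \leq S_v + 2\delta < M \quad \text{for } v \leq \zeta_N .
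\]
In particular, $Z_v$ stays away from the boundary of $\{ \xi < \hat S_v \}$. At time $\rho_{s_i}$, the process $\beta_v f_{\hat S_v, M} (v,Z_v)$ jumps down by
\[
\chi_i = \beta_{\rho_{s_i}} f_{s_{i+1}, s_{i+2}} (\rho_{s_i}, Z_{\rho_{s_i}}) \geq 0 .
\]
We apply It\^o's formula and (\ref{fab}) between these jumps, up to $\tau \wedge T'$ for $T' < T$. We then let $T' \uparrow T$, using (\ref{atT}) and Fatou's lemma, to obtain
\begin{align}
\e \biggl[ \sum_{i : \, \rho_{s_i} < \tau} \chi_i & + \beta_T \bigl( h(Z_T, S_T + 2\delta) - h(Z_T,M) \bigr) \ind_{\{ \tau = T \}} \biggr] \nonumber \\
& \leq f_{s+\delta, M} (t,z) + \e \int_t^\tau \beta_v \bigl[ c(v,Z_v,\hat S_v) - c^\D (v,Z_v,M) \bigr] \, dv . \label{discrete}
\end{align}
Let $i(u)$ be the index such that $u \in [s_i, s_{i+1}[$. The sum in (\ref{discrete}) is at least $\int_s^\infty \delta^{-1} \chi_{i(u)} \ind_{\{ \rho_u < \tau \}} \, du$. As $\delta \downarrow 0$, we have $\rho_{s_{i(u)}} \to \rho_u$ by left-continuity. By (\ref{atdiag}) and Fatou's lemma, the lower limit of the sum is at least
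\[
\int_s^\infty \beta_{\rho_u} k(\rho_u, Z_{\rho_u}) \ind_{\{ \rho_u < \tau \}} \, du = \int_t^\tau \beta_v k(v,Z_v) \, dS_v .
\]
Since $f_{s+\delta, M} \leq f_{s,M}$, letting $\delta \downarrow 0$ in (\ref{discrete}) gives $\e [Y_s (\tau)] \leq f_{s,M} (t,z) + R_M (t,z)$.
\fin
\bigskip

\noindent {\bf Proof of Lemma~\ref{reg}.}
We have $0 \leq U^N \leq U$ and $|\LL U^N| \leq |c|$. Harnack's inequality bounds $U^N (\cdot, s)$ near any point in terms of its value at a slightly earlier point. Hence these functions are locally bounded, uniformly in $N$. By monotonicity, the bounds are locally uniform in $s$. The $W^{1,2}_q$ bounds and the equation follow by letting $N \to \infty$. Lemma~\ref{trunc}.(III) and Assumption~\ref{A1}.(v) give the Lipschitz property in $s$, and with it the joint continuity.

To prove (\ref{nondeg}), let $\psi (v,y) = v - t + |y-z|^2$. Choose $C>0$ such that $\LL \psi \leq C$ in $B$, and set $\kappa = (\varepsilon \wedge \varepsilon^2)/C$. The function $f = U - C^{-1} \psi \inf_B c$ satisfies $\LL f \geq 0$ in $B \cap \{ U>0 \}$. Under the hypothesis of (\ref{nondeg}), it is non-positive when the process started from $(t,z)$ leaves this set. It\^o's formula gives $U(t,z,s) = f(t,z) \leq 0$.
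\fin
\bigskip

\noindent {\bf Proof of Lemma~\ref{flat}.}
The function $P^F$ is locally bounded. By the strong Markov property, it is a smooth solution to $\LL P = -c_s$ in $\{ F < x < s \}$. In the coordinates $(t,y)$, where $y = x - F(t,s)$, the operator is (\ref{flatL}) with $F$ in place of $H$. On a small rectangle $[t_1, t_1 + \varepsilon] \times [0,\varepsilon]$, consider
\begin{equation}
\psi (t,y) = A \bigl( 1 - e^{-\lambda y} \bigr) + C (t - t_1)/\varepsilon , \label{barrier}
\end{equation}
where $C$ is a local bound for $P^F$ and $c_s$. If we choose first $\lambda$ and then $A$ large enough, then $\LL \psi \leq -C$, and $\psi \geq C$ on the sides $y = \varepsilon$ and $t = t_1 + \varepsilon$. Stopping the process when it leaves the rectangle, we find that $0 \leq P^F \leq A \lambda y$ at time $t_1$. Thus $P^F$ vanishes continuously on the graph. The boundary $W^{1,2}_q$ estimates give the remaining claim.
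\fin
\bigskip

\noindent {\bf Proof of Lemma~\ref{lip}.}
\underline{\em Proof of (I).}
Suppose that $U(t,x,s) = 0$. Then $x \leq \gamma (s)$, and $U^N (v,x,s) = 0$ for all $v \geq t$. From a starting point $y<x$, the optimal time for $U^N$ is thus no later than the hitting time of $x$. Up to that time, $S$ is constant, $c \geq 0$ and $h=0$. Hence $U(t,y,s) = 0$. It follows that $\st = \{ x \leq H \}$, where $H \leq \gamma$ is upper semicontinuous and increasing in both variables.

Fix $s$ with $\gamma (s) > -\infty$. We first show that
\begin{equation}
U(T-,x,s) \leq h(x,s) \quad \text{for } x < s . \label{terminal}
\end{equation}
For $t \geq t_0$, (\ref{envelope}) gives $U(t,x,s) \leq U(t_0,x,M) + \int_s^M \e [\pi (T,u)] \, du$. As $t \uparrow T$, the contributions of the first two terms in (\ref{pi}) decrease to $0$ by time-homogeneity. The contribution of the third is at most $\e [h(X_T,s) \ind_{\{ X_T \leq M \}}]$. This tends to $h(x,s)$, because $h(\cdot, s)$ is bounded on $]-\infty, M]$. Letting $M \to \infty$ and using (\ref{value}), we obtain (\ref{terminal}).

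In the region $\{ H(t,s) < x < s \}$, the function $w = -U_t \geq 0$ satisfies $\LL w = 0$. Suppose that it vanishes at a point $(t_0,x_0)$. Since $H$ increases in $t$, every point of the region with $t \geq t_0$ can be reached from $(t_0,x_0)$ within the region by moving first in $x$ and then forwards in $t$. By the strong maximum principle, $w = 0$ at all such points. Then (\ref{terminal}) gives $U(t_0,x,s) \leq h(x,s)$ for all $x<s$. By lower semicontinuity, this also holds at $x=s$, contrary to Assumption~\ref{A2}.(i). Hence $w>0$.

Suppose next that $H(\cdot, s)$ equals a finite constant $b$ on an open interval. Then $U$ is smooth up to the side $x=b$, where $U = U_x = 0$. Thus $w = w_x = 0$ on this side, which contradicts Hopf's lemma. Therefore $H(\cdot, s)$ is strictly increasing where it is finite, and $H < \gamma$.

Suppose that $H(T-,s) < \gamma (s)$. Between these two points,
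\[
\tfrac12 \sigma^2 U_{xx} + \mu U_x - rU = c + w \geq c > 0
\]
for all $t$, while $U \downarrow 0$ as $t \uparrow T$ by (\ref{terminal}). Passing to the limit in the sense of distributions gives a contradiction.

Finally, let $x_0 < H(t_0,s_0)$. On a small cylinder $B$ based at $(t_0,x_0)$, we have $U(\cdot, s_0) = 0$ and $c(\cdot, s_0) > 0$. By continuity, (\ref{nondeg}) applies at $(t,x_0,s)$ for all $(t,s)$ near $(t_0,s_0)$. Hence $H$ is lower semicontinuous too.

\underline{\em Proof of (II).}
We work in a small box around a point of the graph, where $c>0$. By Lemma~\ref{reg}, $U$ and $U_x$ are jointly continuous, and they vanish on $\st$. Since $\frac12 \sigma^2 U_{xx} \geq c + rU - \mu U_x$ in $\W$, there is $\kappa > 0$ such that
\begin{equation}
U(t,x,s) \geq \kappa \bigl( x - H(t,s) \bigr)^2 \quad \text{for } x \geq H(t,s) \label{quad}
\end{equation}
near the chosen point. For small $\delta > 0$, define
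\[
f^\delta (t,x) = \delta^{-1} \bigl[ U(t,x,s) - U(t+\delta, x, s+\delta) \bigr] \geq 0 .
\]
By Lemma~\ref{reg}, these functions are bounded in $L^q$. Since $c>0$ and the sections of $\W$ decrease in $t$ and $s$,
\[
\LL f^\delta \geq - \delta^{-1} \bigl[ c(x,s+\delta) - c(x,s) \bigr] \geq -C .
\]
The local maximum principle for subsolutions shows that $f^\delta$ is bounded in a smaller box, uniformly in $\delta$ and $s$.

Fix $t_1$ and let $b = H(t_1,s)$. Then $f^\delta (t,b) = 0$ for $t \geq t_1$. Comparison with the barrier (\ref{barrier}), now with $y = x - b$, gives $f^\delta (t_1,x) \leq C (x-b)$ for $x \geq b$ near $b$, with a new constant $C$. This implies the bound on $-U_t$. At $x = H(t_1+\delta, s+\delta)$, it combines with (\ref{quad}) to give $\kappa (x-b)^2 \leq C \delta (x-b)$. Therefore
\[
0 \leq H(t_1+\delta, s+\delta) - H(t_1,s) \leq C\delta / \kappa .
\]
Since $H$ is increasing in both variables, it is locally Lipschitz.

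\underline{\em Proof of (III).}
Let $u \to s$. Almost surely, $\rho_u \to \rho_s$, $\rho_s \neq T$ and $\rho_s \neq \theta_s$. The closedness of $\st$ gives $\liminf \theta_u \geq \theta_s$. If $\theta_s < T$, then $X$ goes strictly below the increasing curve $H(\cdot, s)$ immediately after $\theta_s$. By the continuity of $H$, it follows that $\theta_u \to \theta_s$ a.s. The first two terms of $\pi (\theta_u, u)$ therefore converge, and so does the third on $\{ \theta_s < T \}$.

By Assumption~\ref{A2}.(iii), $\eta (X_T,u) \to \eta (X_T,s)$ a.s. If this limit is positive and $\theta_s = T$, then Definition~\ref{flow}.(c) shows that $\theta_u = T$ for $u$ near $s$. Hence $\pi (\theta_u, u) \to \pi (\theta_s, s)$ a.s. These variables are uniformly bounded, because $X$ stays in $[H(t,u), u]$ up to $\theta_u \wedge \rho_u$.
\fin
\bigskip

\noindent {\bf Proof of Lemma~\ref{options}.}
The values of $k$ matter only where $\xi \in J$. Parts (iii) and (iv) of Assumption~\ref{A1} hold with $\eta = G_s (T,\cdot) \ind_{\{ G(T,\cdot) < 0 \}}$. It\^o's formula for $G_s (\cdot, s)$ up to $\rho_s \wedge \zeta_N$ gives $\e [\pi (\zeta_N, s)] \leq G_s (t,z,s)$. Letting $N \to \infty$, we obtain part (v).

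Write $G_\tau = G(\tau, Z_\tau, S_\tau)$. For $\tau \leq \zeta_N$, It\^o's formula gives
\[
G(t,z,s) + \e [Y_s (\tau)] = \e \bigl[ \beta_\tau G_\tau \ind_{\{ \tau < T \}} + \beta_T G_T^+ \ind_{\{ \tau = T \}} \bigr] \leq V(t,z,s) .
\]
Conversely, given any stopping time $\tau \leq T$, let $\tau' = \tau$ if $\tau < T$ and $G_\tau > 0$, and let $\tau' = T$ otherwise. The same identity for $\tau' \wedge \zeta_N$ yields
\[
G + U^N \geq \e \bigl[ \beta_\tau G_\tau^+ \ind_{\{ \tau \leq \zeta_N \}} \bigr] - \e \bigl[ \beta_{\zeta_N} G_{\zeta_N}^- \ind_{\{ \zeta_N < T \}} \bigr] .
\]
Letting $N \to \infty$ and using (\ref{loc}), we conclude that $G + U \geq V$.
\fin

\end{document}
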